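# The group of Poisson traces of $(\mathfrak h\oplus\mathfrak h^*)/W$ up to rank 6

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $W$ be a finite Coxeter group of rank $l$ with reflection representation $\mathfrak h$, and put $S=\mathbb C[\mathfrak h\oplus\mathfrak h^*]$. The Poisson algebra $S^W$ is quantized by the invariants $A_l(\mathbb C)^W$ of the Weyl algebra. The space $HP_0(S^W)=S^W/\{S^W,S^W\}$ surjects onto the associated graded space of $HH_0(A_l(\mathbb C)^W)$. By [AFLS], the dimension of the latter is the number $e(W)$ of conjugacy classes of $W$ without eigenvalue $1$. Hence
$$\dim HP_0(S^W)\ \ge\ \dim HH_0(A_l(\mathbb C)^W)=e(W).\tag{1}$$

**1.2.** Alev and Foissy [AF] proved that (1) is an equality for the Weyl groups of rank 2, and Butin [Bu] treated rank 3. Etingof and Schedler proved equality in types $B_l$ [ES1] and $A_l$ [ES2]. In type $D_l$, equality holds if and only if $l\le 6$ (Schedler, [ES2, Appendix A]). It also holds for the dihedral groups and for $H_3$ [EGPRS]. These results leave out $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$.

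**1.3.** We decide the first three of these cases. Recall that $e(W)$ is $9$, $5$ and $20$ in types $F_4$, $E_6$ and $H_4$ respectively [GP, Appendix B].

**Theorem.** *The inequality (1) is an equality in types $F_4$ and $E_6$, where the Hilbert series of $HP_0(S^W)$ is*
$$F_4:\ 1+t^4+2t^8+3t^{12}+t^{16}+t^{20},\qquad E_6:\ 1+t^4+t^8+2t^{12}.$$
*It is strict in type $H_4$, where $\dim HP_0(S^W)\ge 22$.*

Both sides of (1) are positive and multiplicative in $W$. Together with 1.2, this gives the following.

**Corollary.** *Equality holds in (1) for every Weyl group of rank at most $6$, and this bound on the rank is optimal. If $W$ is a finite Coxeter group with no factor $E_7$ or $E_8$, equality holds if and only if $W$ has no factor $H_4$ and no factor $D_l$ with $l\ge7$.*

We do not settle $E_7$ and $E_8$, and we do not determine the exact dimension for $H_4$.

**1.4.** As in [AF], we use the copy of $\mathfrak{sl}(2)$ formed by the quadratic invariants. For $H_4$ it is enough to count multiplicities. For $F_4$ we show that a trace is determined by its components of small harmonic degree. These satisfy a small linear system in which the degree of the trace is a parameter. The relations are an extension of those of [AF, Proposition 5].

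For $E_6$ we expand a trace along a minuscule weight. Its leading term lives on a plane of type $G_2$, and this leaves only two degrees to be excluded. Studying a trace through the Taylor expansion of its Fourier transform is an idea of [BEG] and [EGPRS]. At the point used here their first-order equations give no finite bound, and further orders are needed.

**1.5.** Section 2 collects the common tools. Sections 3, 4 and 5 treat $H_4$, $F_4$ and $E_6$.

## 2. Method used for the three groups

**2.1.** Identify $\mathfrak h^*$ with $\mathfrak h$, so that $S$ consists of the polynomials in two vectors $x,y$. The elements $E=x\cdot x/2$, $F=y\cdot y/2$ and $H=x\cdot y$ span a copy of $\mathfrak{sl}(2)$ in $S^W$.

A simple module of dimension $2j+1$ is said to have *spin* $j$. An element of bidegree $(r,r')$ has *weight* $(r-r')/2$. The *polarizations* of $f\in\mathbb C[\mathfrak h]$ are the coefficients of the binary form $f(ux+u'y)$. The components $G_m$ of a module of spin $j$ are always normalized so that $\sum_m\binom{2j}{j+m}G_mu^{j+m}u'^{\,j-m}$ is a covariant.

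A *trace* is a linear form $\tau$ on $S^W$ that kills $\{S^W,S^W\}$. We extend it to $S$ by averaging. It then kills $\{S^W,S\}$ and is invariant under $W\times SL_2$. A homogeneous trace is therefore supported in one bidegree $(k,k)$, and we call $k$ its *level*. By (1), the assertions on $F_4$ and $E_6$ follow once the number of independent traces of each level is bounded above as in the theorem.

**2.2.** The next lemma is a Poisson version of a familiar argument on twisted traces of quantizations (compare [KMP]).

**Lemma 1.** *Let $\mathfrak a$ be the ideal of $S^W$ generated by $H$ and by the elements of nonzero weight. Suppose that $S^W=C+\mathfrak a$ for a graded subspace $C$. Then a trace that kills $\mathbb C[H]C$ is zero.*

**Proof.** If $\{H,f\}=cf$ with $c\ne0$, then $\tau(\{f,H^{r+1}g\})=0$ gives
$$(r+1)c\,\tau(H^rfg)=\tau(H^{r+1}\{f,g\}).$$
Since $\deg\{f,g\}<\deg fg$, induction on the degree of $G\in S^W$ shows that $\tau(H^rG)=0$ for all $r$. $\Box$

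**2.3.** In rank 4, write $\mathfrak h=\mathbb C^2\otimes\mathbb C^2$. Let $\widetilde T\subset\widetilde O$ and $\widetilde I$ be the binary tetrahedral, octahedral and icosahedral groups. We use the classical quaternionic descriptions:

- $W(H_4)$ is generated by $\widetilde I\times\widetilde I$ and the exchange of the two factors;
- $W(F_4)$ is generated by the pairs $(g,g')\in\widetilde O\times\widetilde O$ with $g\widetilde T=g'\widetilde T$, and the exchange.

We have $S=\mathbb C[E,F,H]\otimes\mathcal H$, where $\mathcal H$ is the space of pluriharmonic polynomials. By [KV], the part of $\mathcal H$ of degree $2d$ is the sum of the $SO_4$-modules of spins $(j,j')$ with $\max(j,j')=d$, each tensored with the $\mathfrak{sl}(2)$-module of spin $\min(j,j')$.

Explicitly, let $\varphi,\psi$ be binary forms of degrees $2j\ge2j'$. Contract $\varphi\otimes\psi$ with $2j'$ copies of $ux+u'y$ and with $j-j'$ copies of the component of $x\wedge y$ in $\mathrm{Sym}^2\mathbb C^2\otimes1$. Then symmetrize under the exchange. This gives a module $\langle\varphi,\psi\rangle\subset\mathcal H$ of degree $2j$ and spin $j'$.

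Finally, the polynomials of degree $r$ in $E,F,H$ contain each of the spins $r,r-2,\dots$ once.

## 3. Computations for $H_4$

**Theorem 2.** *In type $H_4$, $\dim HP_0(S^W)\ge22$.*

**Proof.** The invariants of $\widetilde I$ are generated in degrees $12,20,30$. For $j\le19$, there is thus one invariant of degree $2j$ when $j\in\{0,6,10,12,15,16,18\}$, and none otherwise. In this range, $\mathcal H^W$ has one module $[j,j']$, of degree $2j$ and spin $j'$, for each pair $j\ge j'$ from this list.

Let $a_k$ be the dimension of the space of $\mathfrak{sl}(2)$-invariants of $S^W$ of degree $2k$. It is the number of these pairs with $j+j'\le k$ and $j+j'\equiv k\pmod2$.

The identity $\{fg,h\}=\{f,gh\}+\{g,hf\}$ shows that, modulo $\{\mathfrak{sl}(2),S^W\}$, the brackets are spanned by the $\{h,h's\}$, with $h,h'\in\mathcal H^W$ of positive degree and $s\in\mathbb C[E,F,H]$. It also shows that this expression is then antisymmetric in $h,h'$. So $HP_0(S^W)$ has dimension at least $a_k-b_k$ in degree $2k$, where $b_k$ counts the $\mathfrak{sl}(2)$-invariants of degree $2k+2$ in $\Lambda^2\mathcal H^W_+\otimes\mathbb C[E,F,H]$.

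For even $k\le18$, the factor from $\mathbb C[E,F,H]$ has odd spin. The only contributions are these:

- $\Lambda^2[6,6]$ gives $1,2,3,4$ for $k=12,14,16,18$;
- $[6,6]\otimes[10,6]$ gives $1,2$ for $k=16,18$;
- $[6,6]\otimes[12,6]$ gives $1$ for $k=18$.

| $k$ | 0 | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 |
|---|---|---|---|---|---|---|---|---|---|---|
| $a_k$ | 1 | 1 | 1 | 2 | 2 | 3 | 5 | 5 | 7 | 9 |
| $b_k$ | 0 | 0 | 0 | 0 | 0 | 0 | 1 | 2 | 4 | 7 |

The differences add up to $22$. $\Box$

## 4. Computations for $F_4$

**4.1.** Let $K_j$ be the space of $\widetilde T$-invariant binary forms of degree $2j$. The algebra $K=\bigoplus K_j$ has generators $\mathbf t\in K_3$, $\mathbf p\in K_4$, $\boldsymbol\chi\in K_6$, with $\boldsymbol\chi^2\in\mathbb C[\mathbf t,\mathbf p]$. The group $\widetilde O/\widetilde T$ acts on them by the *signs* $-,+,-$.

For $\varphi\in K_j$, define functions $\varphi_m$ of a unimodular basis $(\alpha,\alpha')$ of $\mathbb C^2$ by
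$$\varphi(u\alpha+u'\alpha')=\sum_m\tbinom{2j}{j+m}\varphi_mu^{j+m}u'^{\,j-m}.$$
Let $R_m^d$ be the span of the $\varphi_m$ with $j\le d$, and let $R_m=\bigcup_dR_m^d$. Then $R=\bigoplus R_m$ is a filtered algebra, and $\varphi_m\psi_{m'}\equiv(\varphi\psi)_{m+m'}$ modulo lower terms.

The algebra $R_0$ consists of the tetrahedral invariants on the sphere $z_1^2+z_2^2+z_3^2=1$. We normalize so that $\mathbf t_0=t$, $\mathbf p_0=p-\frac15$ and $\boldsymbol\chi_0=\chi$, where
$$t=z_1z_2z_3,\qquad p=\sum_{i<i'}z_i^2z_{i'}^2,\qquad\chi=\prod_{i<i'}(z_i^2-z_{i'}^2).$$
Put $s=9t^2$ and $v=6p^2-s-p$. Then $\chi^2=p^2-4p^3-\frac49s+2ps-\frac13s^2$.

The vector fields $X=\alpha\cdot\partial_{\alpha'}$ and $X'=\alpha'\cdot\partial_\alpha$ satisfy $X\varphi_m=(j-m)\varphi_{m+1}$ and $X'\varphi_m=(j+m)\varphi_{m-1}$. Put $[f,g]=Xf\,X'g-X'f\,Xg$. If $\psi\in K_{j'}$ and $\pi_m=\varphi_m\psi_{-m}$, then
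$$[\varphi_m,\psi_{-m}]=(j-m)(j'-m)\pi_{m+1}-(j+m)(j'+m)\pi_{m-1}.\tag2$$
On $R_0$ this bracket is a multiple of the Jacobian. So, up to a common nonzero factor,
$$[p,t]=\chi,\qquad[p,\chi]=t(18p-4-6s).\tag3$$

To compute $\pi_m$, view the harmonic polynomials $\varphi_0,\psi_0$ as symmetric tensors. Contract $m$ pairs of indices with $z_az_b-\delta_{ab}+\sqrt{-1}\sum_c\epsilon_{abc}z_c$, and the remaining indices with $z$. The result is:

| $m$ | $9\mathbf t_m\mathbf t_{-m}$ | $\mathbf p_m\mathbf p_{-m}$ | $\mathbf t_m\mathbf p_{-m}$ | $\sigma_m$ |
|---|---|---|---|---|
| 0 | $s$ | $(p-\frac15)^2$ | $t(p-\frac15)$ | $0$ |
| 1 | $s-p$ | $p^2-\frac s{12}-\frac p4$ | $t(p-\frac13)+\theta$ | $5v$ |
| 2 | $s-4p+1$ | $p^2-\frac s3$ | $t(p-\frac13)+2\theta$ | $10v+7s-13p+2$ |
| 3 | $s-9p$ | $p^2-\frac{3s}4-\frac p4$ | $t(p+1)+3\theta$ | $15v+28s-12p$ |
| 4 | | $p^2-\frac{4s}3-2p+1$ | | |

Here $\theta=\pm\sqrt{-1}\,\chi/6$, and $\mathbf t_m\boldsymbol\chi_{-m}=t\chi+c_0\sigma_m$ for a constant $c_0\ne0$. Replacing $m$ by $-m$ changes the signs of $\theta$ and $\sigma_m$.

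**4.2.** Let $Y=\{E=F=0,\ H\ne0\}$. Its points are $x=\alpha\otimes\beta$, $y=H\alpha'\otimes\beta'$, where $(\alpha,\alpha')$ and $(\beta,\beta')$ are unimodular bases. On $Y\cap\{H=1\}$ we have
$$\langle\varphi,\psi\rangle_m=\varphi_m\otimes\psi_m+\psi_m\otimes\varphi_m.$$
By 2.3, restriction therefore gives two identifications.

- The part of $S^W/(E,F)$ of degree $2d$ and weight $m$ consists of the symmetric tensors in $R_m^d\otimes R_m^d$ whose two factors have equal signs.
- The $\mathfrak{sl}(2)$-invariants of $S^W$ of degree $2k$ form the span of the $\varphi_0\otimes\psi_0+\psi_0\otimes\varphi_0$, where $\varphi\in K_j$ and $\psi\in K_{j'}$ have equal signs, $j+j'\le k$, and $j+j'\equiv k\pmod 2$.

A trace of level $k$ is thus a symmetric bilinear form $q$ on $R_0$, which we set equal to zero on all other pairs $(\varphi_0,\psi_0)$.

**Proposition 3.** *A trace of level $k$ is determined by the restriction of $q$ to $R_0^6=\mathrm{Vect}(1,p,s,t,\chi)$.*

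**Proof.** If $f$ has degree at most $12$, then $H^rf$ involves only $SO_4$-types with $j,j'\le6$. By Lemma 1, it is enough to show that $\mathfrak a$ contains the elements of weight $0$ and degree $2d$ for every $d\ge7$.

*First step.* For $\varphi\in\{\mathbf t,\mathbf p\}$, of degree $2j$, put $I_\varphi(r)=\sum_{m\ne0}\varphi_mR_{-m}^{r-j}$. We have $I_\varphi(r)R_0^{r'}\subset I_\varphi(r+r')$. The table and (3) give
$$1,p,t^2\in I_{\mathbf t}(6),\qquad t,\chi,tp\in I_{\mathbf t}(7)\cap I_{\mathbf p}(7),\qquad p^2\in I_{\mathbf t}(9),$$
$$1,p,t^2,p^2\in I_{\mathbf p}(8),\qquad t^3\in I_{\mathbf p}(10).$$
Considering monomials in $t,p,\chi$, we obtain $R_0^{r-1}\subset I_\varphi(r)$ for all $r\ge8$.

*Second step: spins at most $d-2$.* Modulo $(E,F,H)$, these components are spanned by the symmetrizations of $(\varphi\psi)_0\otimes f$, with $\varphi$ as above, $\psi\in K_{d-j}$ and $f\in R_0^{d-2}$.

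If $d\ge9$, write $f=\sum_{m\neq0}\varphi_mf_m$ with $f_m\in R_{-m}^{d-1-j}$ of the same sign as $\psi$. Our element is congruent modulo $H$ to
$$\sum_{m\ne0}(\varphi_m\otimes\varphi_m)(\psi_{-m}\otimes f_m+f_m\otimes\psi_{-m})\in\mathfrak a.$$
If $d=7$ or $8$, then $K_d$ is spanned by $\mathbf{tp}$ or $\mathbf p^2$. In that case use the elements $\pi_m\otimes\pi_m-\pi_{m'}\otimes\pi_{m'}\in\mathfrak a$, with $m,m'\ne0$. The differences $\pi_m-\pi_{m'}$ span $\mathrm{Vect}(t,\chi)$ and $\mathrm{Vect}(1,p,s)$ respectively, which suffices.

*Third step: spins $d$ and $d-1$.* The invariants of degree at most one in $x$ are generated by the basic invariants $f(y)$ and their first polarizations [So]. So these two components lie in the algebra generated by the polarizations of the basic invariants.

A monomial of degree $2d\ge14$ in these polarizations has at least two factors. It belongs to $\mathfrak a$ if one factor has nonzero weight. Otherwise, replace two of its factors $f_0g_0$ by $\frac12(f_1g_{-1}+f_{-1}g_1)$. The new element lies in $\mathfrak a$, and the difference involves only spins at most $d-2$. $\Box$

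**4.3.** From now on put $n=k+2$. We extend $[\ ,\ ]$ to $R\otimes R$ by summing over the two factors.

**Proposition 4.** *Let $G,G'\subset S^W$ be modules of spins $j\le j'$ and degrees $2d,2d'$. Let $\nu$ be a polynomial of degree at most $r=k+1-d-d'-(j'-j)$, with the parity of $r$. Then every trace of level $k$ kills*
$$\sum_{m=-j}^j(-1)^m\tbinom{2j}{j+m}\nu(m)\Big(2nm\,G_mG'_{-m}+[G_m,G'_{-m}]\Big).$$

**Proof.** The covariant $(ux+u'y)^2$ restricts to $2Huu'$ on $Y$. Up to constants, the second transvectant with it lowers the spin by one and multiplies $G'_m$ by $H$. The first transvectant multiplies $G'_m$ by $mH$, and the discriminant is $H^2$. This reduces us to the case $j=j'$, $\nu=1$, $d+d'=k+1$.

We now restrict the invariant $\sum(-1)^m\binom{2j}{j+m}\{G_m,G'_{-m}\}$ to $Y$. This submanifold is symplectic, and on it $y\cdot dx=H(\det(d\alpha,\alpha')+\det(d\beta,\beta'))$. Its Poisson bracket is therefore $Z\wedge\partial_H+H^{-1}[\ ,\ ]$, where $Z$ acts as twice the weight. At $H=1$, the first term gives $2m(d+d')G_mG'_{-m}$.

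The directions normal to $Y$ add $H^{-1}(\{f,E\}\{g,F\}-\{f,F\}\{g,E\})$ to $\{f,g\}$. Here this equals
$$(j+m)^2G_{m-1}G'_{1-m}-(j-m)^2G_{m+1}G'_{-m-1}.$$
After reindexing the sum, it contributes $2mG_mG'_{-m}$. $\Box$

We shall also multiply $G'$ by an $\mathfrak{sl}(2)$-invariant. For this we need, for $u\in R_0$, the part of $[\varphi_m,u]\varphi_{-m}$ that is odd in $m$. It equals $m\nabla F_m\cdot\nabla u$, where $mF_m$ has spherical Laplacian $[\varphi_m,\varphi_{-m}]-2m\pi_m$. With the normalizations of the table, the $F_m$ for $m=1,2,\dots$ are
$$\mathbf t:\quad\tfrac s3+p,\ \ \tfrac s3-\tfrac p2,\ \ \tfrac s3-3p;$$
$$\mathbf p:\quad\tfrac{p^2}4+\tfrac s{12}-\tfrac p4,\ \ \tfrac{p^2}4,\ \ \tfrac{p^2}4-\tfrac{5s}{36}+\tfrac p{12},\ \ \tfrac{p^2}4-\tfrac s3-\tfrac p2.$$
On the sphere, $\nabla p\cdot\nabla p=4p+\frac43s-16p^2$, $\nabla p\cdot\nabla t=4t(1-3p)$ and $\nabla t\cdot\nabla t=p-s$.

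**4.4.** We can now count the traces.

**Theorem 5.** *In type $F_4$, the spaces of traces of levels $0,2,4,6,8,10$ have dimensions $1,1,2,3,1,1$. There are no other levels.*

**Proof.** We bound separately the restrictions of $q$ to $\mathrm{Vect}(1,p,s)$ and to $\mathrm{Vect}(t,\chi)$.

*First step: sign $+$.* This restriction is zero for odd $k$, so let $k$ be even. Put
$$a=q(1,1),\quad b=q(1,p),\quad c=q(1,s),\quad d=q(p,p),$$
$$e=q(1,v),\quad f=q(p,s),\quad g=q(s,s),\quad h=q(p,v).$$
We apply Proposition 4, using (2) and the table.

Take $G=G'=\langle\mathbf t,\mathbf t\rangle$, with $\nu=m$, $m(m^2-4)$ and $m(m^2-4)(m^2-9)$. For $k\ge6,8,10$ respectively, we get
$$na-(8n+30)b+(2n-10)c-15(n-8)d=0,\tag{A1}$$
$$7b-c+(5n-28)d-(n-10)f=0,\tag{A2}$$
$$4c-4b+(n+16)d-(2n+4)f+(n-12)g=0.\tag{A3}$$

Take $G=G'=\langle\mathbf p,\mathbf p\rangle$, with $\nu=m$ and $m(m^2-16)$. For $k\ge8,10$ respectively,
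$$6na+(7-22n)b+(63-14n)c+21nd+2(n-7)e+21(n-10)f=0,\tag{B1}$$
$$6c-2b+(n+24)(d-4f)+4e+(n-12)(4h-5g)=0.\tag{B2}$$

Take $G=\langle\mathbf t,\mathbf t\rangle$ and $G'=\langle\boldsymbol\chi,\mathbf t\rangle$, with $\nu=1$, $m^2-4$ and $(m^2-1)(m^2-4)(m^2-9)$. For $k\ge8,10,14$ respectively,
$$2na-(21n+50)b+(9n+50)c+25(n+10)d+(10n-25)e+25(n-10)f=0,\tag{C1}$$
$$66b-54c+(27n-384)d-30e+(432-66n)f+(n-12)(7g-30h)=0,\tag{C2}$$
$$q(s,v)=0.\tag{C3}$$

By 4.2, the number of free values of $q$ of sign $+$ is $1,1,2,3,5$ for $k=0,2,4,6,8$. For $k=6$, (A1) removes one of them. For $k=8$, the equations (A1), (A2), (B1), (C1) are independent. This gives the bounds $1,1,2,2,1$.

Let $k\ge10$. The combination $15(\mathrm{B2})+2(\mathrm{C2})+61(\mathrm{A3})$, together with (A2), gives
$$8b=(3n-8)f-(7n-32)d,\qquad8c=(13n+24)f-9nd.$$
Then (A1) and (B1) determine $a$ and $e$, and (C1) becomes
$$(45n^2-326n+344)f=9(n-2)(n-12)d.$$
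This gives the bound $1$ for $k=10$. For $k\ge12$, every solution is a multiple of
$$\begin{aligned}a&=-216n^3+2129n^2-6486n+6184,&e&=128(n+1)(n+2),\\ b&=-36n^3+409n^2-1398n+1160,&f&=9(n-2)(n-12),\\ c&=-36n^3+189n^2-414n+648,&g&=-27(n+4)(n-2),\\ d&=45n^2-326n+344,&h&=32(n+2).\end{aligned}$$

*Second step: exclusion of this solution.* Let $k\ge12$, and put
$$e'=q(1,p^2)=\tfrac16(b+c+e),\qquad h'=q(p,p^2)=\tfrac16(d+f+h),\qquad\lambda=q(1,ps),$$
$$\mu=(n-14)\,q(p,ps),\qquad\mu'=(n-14)\,q(s,p^2)=\tfrac16(n-14)(f+g).$$
The last equality is trivial for $k=12$ and follows from (C3) for $k\ge14$.

Multiply $G'$ by $u\otimes1+1\otimes u$, in (A1) with $u=p$ and $u=s$, and in (A2) and (B1) with $u=p$. The four resulting equations are
$$(n-1)b+c-(4n+30)d+(n-10)f-(4n+11)e'-15(n-12)h'+(n-9)\lambda=0,$$
$$(n-2)c-(4n+45)f+(n-5)g-(4n+3)\lambda-15\mu+(n-11)\,q(1,s^2)=0,$$
$$\mu+\mu'=14d-f-\tfrac13g+7e'+(10n-84)h'-\lambda,$$
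$$\begin{aligned}4(n-1)b-\tfrac{20}3c&+(14-8n)d+\tfrac{133-16n}3f+\tfrac73g+(27-8n)e'+(18n-56)h'\\&+\tfrac{129-16n}3\lambda+7(\mu+\mu')+4(n-11)\,q(1,p^3)=0.\end{aligned}$$
For the solution above, the first gives $(n-9)\lambda=-12n^4+249n^3-411n^2+894n-1944$. The other three then give
$$q\big(1,\ p^2-4p^3-\tfrac89s+4ps-s^2\big)=-\frac{480\,n(n+1)(n^2-4)}{(n-9)(n-11)}\ne0.$$
By (3), the left side is proportional to $q(1,[p,t\chi])$. This vanishes by Proposition 4, applied to $\langle\mathbf p,1\rangle$ and $\langle\mathbf t\boldsymbol\chi,1\rangle$. So sign $+$ contributes nothing for $k\ge12$.

*Third step: sign $-$.* Take $G=\langle\mathbf t,\mathbf t\rangle$ and $G'=\langle\mathbf p,\mathbf p\rangle$.

For odd $k$, only $q(t,\chi)$ can be nonzero, and only when $k\ge9$. The choice $\nu=1$ gives $(n-9)q(t,\chi)=0$, so it vanishes.

For even $k$, put $t'=t(p-\frac13)$, $\alpha=q(t,t)$, $\beta=q(t,t')$ and $\gamma=q(\theta,\theta)$. By definition, $\alpha=0$ for $k<6$ and $\gamma=0$ for $k<12$. The three polynomials $\nu$ used for (A1)–(A3) give, for $k\ge8,10,12$ respectively,
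$$2n\alpha+3(n-10)\beta=0,\qquad4\beta+3(n-12)\gamma=0,\qquad(n-14)\,q(t',t')=\tfrac83\beta-(n+12)\gamma.$$
Hence $\alpha=0$ for $k=8$ and $k=10$.

For $k\ge12$ we use two more relations: the pair $\langle\mathbf p,1\rangle,\langle\boldsymbol\chi,\mathbf t\rangle$, and (A1) with $G'$ multiplied by $t\otimes t$. They read
$$q(t,ts)=\tfrac13\alpha+3\beta-6\gamma,$$
$$(n-2)\alpha-(8n+48)\,q(t,tp)+(2n-16)\,q(t,ts)-15(n-14)\,q(tp,tp)=0.$$
After substitution, the last equation becomes $6(n-8)(n+1)\gamma=0$. So $\alpha=\gamma=0$.

Sign $-$ therefore contributes at most one dimension, at level $6$. The bounds add up to $9$, so by (1) they are all attained. $\Box$

## 5. Computations for $E_6$

### 5.1. The leading term of a trace

**5.1.1.** Choose coordinates $(\xi,y_1,\dots,y_5)$ on $\mathfrak h$, with quadratic form $12\xi^2+\sum y_i^2$, in which one orbit of minuscule weights consists of
$$4\xi,\qquad-2\xi\pm y_i,\qquad\xi+\sigma(y).$$
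Here $\sigma(y)=\frac12\sum\pm y_i$, with an even number of minus signs. The stabilizer of $\xi$ is $W(D_5)$.

The coordinates of the two vectors are written $(a,x_1,\dots,x_5)$ and $(\xi,y_1,\dots,y_5)$. Let $S'=\mathbb C[x_i,y_i]^{W(D_5)}$, and put
$$p_{r,r'}=\sum x_i^ry_i^{r'},\qquad p_r=p_{0,r},\qquad\varepsilon=\tfrac12p_2,\qquad h=p_{1,1},\qquad M=p_{2,0},\qquad U=\sum x_i\partial_{y_i},$$
$$Q=y_1\cdots y_5,\qquad g=p_2^2-2p_4,\qquad g'=-p_8+\tfrac83\varepsilon p_6-\tfrac{10}3\varepsilon^4+\tfrac53\varepsilon^2g+\tfrac5{48}g^2.$$

Let $f_d=\sum\mu^d/d!$, summed over the 27 weights $\mu$. Then
$$\sum_df_d=e^{4\xi}+e^\xi\Big(16\prod\cosh\tfrac{y_i}2+\tfrac12Q\kappa\Big)+2e^{-2\xi}\sum\cosh y_i,\qquad\kappa=\prod\frac{\sinh(y_i/2)}{y_i/2}.$$
Write $\kappa_r$ for the part of $\kappa$ of degree $r$, so that $\kappa_0=1$ and $\kappa_2=\varepsilon/12$. Expanding gives
$$\begin{aligned}f_5&=\tfrac12Q+\tfrac18g\xi-2\varepsilon\xi^3+6\xi^5,\\ f_6&=\tfrac{p_6}{120}+\tfrac{\varepsilon g}{96}+\tfrac12Q\xi+\big(\tfrac{\varepsilon^2}2-\tfrac g{16}\big)\xi^2+\tfrac32\varepsilon\xi^4+\cdots,\\ f_8&=\tfrac{p_8}{6720}+\tfrac{g'}{1920}+\tfrac{\varepsilon Q}{24}\xi+\big(\tfrac{p_6}{120}+\tfrac{\varepsilon g}{192}\big)\xi^2+\tfrac Q{12}\xi^3+\big(\tfrac{\varepsilon^2}8-\tfrac{5g}{192}\big)\xi^4+\cdots,\\ f_9&=\tfrac12Q\kappa_4+\tfrac{g'}{1920}\xi+\tfrac{\varepsilon Q}{48}\xi^2+\big(\tfrac{\varepsilon g}{576}-\tfrac{p_6}{360}\big)\xi^3+\cdots.\end{aligned}$$

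Let $\Lambda$ be the plane $\xi=y_4=y_5=y_1+y_2+y_3=0$. It is the fixed space of a subgroup of type $2A_2$, so the gradients of $W$-invariants are tangent to it. Its stabilizer in $W(D_5)$ acts on it as $W(G_2)$.

On $\Lambda$, the quantities $Q,\nabla Q,g,g'$ vanish. With $\pi=(y_1y_2y_3)^2$, we have on $\Lambda$
$$p_4=2\varepsilon^2,\qquad p_6=2\varepsilon^3+3\pi,\qquad p_8=2\varepsilon^4+8\varepsilon\pi,\qquad p_{10}=2\varepsilon^5+15\varepsilon^2\pi,$$
$$p_{12}=2\varepsilon^6+24\varepsilon^3\pi+3\pi^2,\qquad\kappa_4=\tfrac{\varepsilon^2}{360},\qquad\kappa_6=\tfrac{3\varepsilon^3+\pi}{60480}.$$
The algebra $\mathbb C[y_i]^{W(D_5)}/(Q,g,g')$ is generated by $\varepsilon$ and $p_6$. So restriction identifies it with $\mathbb C[\Lambda]^{W(G_2)}=\mathbb C[\varepsilon,\pi]$.

**5.1.2.** Let $\tau\ne0$ be a trace of level $k$, and put $\ell(G)=\tau(e^aG)$. Then $\ell\circ U=0$. Write $\partial=(\partial_{x_1},\dots,\partial_{x_5})$, $\partial_r=\sum y_i^r\partial_{x_i}$ and $\partial_Q=\nabla Q\cdot\partial$.

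Let $f$ be an invariant, and let $G$ be independent of $a$. The relation $\tau(\{e^aG,f(\xi,y)\})=0$ says that $\ell$ kills $(\partial_\xi f+12\nabla f\cdot\partial)G$. For the quadratic invariant, it says that $\xi$ may be replaced by $-\partial_1$. Hence
$$\ell\circ\Phi_d=0\ \text{ on }S',\qquad\text{where }\Phi_d=\big(\partial_\xi f_d+12\nabla f_d\cdot\partial\big)\big|_{\xi=-\partial_1}.\tag4$$

Let $m$ be the largest degree in $(a,\xi)$ on which $\tau$ is nonzero, and put $j=k-m$. By $SL_2$-invariance, $j$ is the smallest $x$-degree on which $\ell|_{S'}$ is nonzero. Let $L$ be the restriction of $\ell$ to bidegree $(j,k)$. It vanishes on all spins other than $m/2$.

Let $J\subset S'$ be the ideal generated by the polarizations of $Q,g,g'$. The terms of order zero in (4), for $d=5,6,9$, together with $\ell\circ U=0$, show that $L(J)=0$.

**Lemma 6.**

*i) For every weight $\mu$ and every $N>m$, the form $L$ kills the multiples of $(\mu|_{\xi=0})^N$. In particular, it kills $p_NS'$ for even $N>m$.*

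*ii) If $k\ge6$ is even, then*
$$\ell(Mp_k)=12k(k-1)\,\ell(2\varepsilon p_{k-2}-p_k),$$
$$\ell\big((\varepsilon M+h^2)p_{k-2}\big)=12(k-2)(k-3)\,\ell(2\varepsilon^2p_{k-4}-\varepsilon p_{k-2}).$$

**Proof.** i) The trace kills $\xi^NS$, so by $W$-invariance it kills $\mu^NS$. In $\tau(a^m\mu^NG)$, the terms containing $\xi$ vanish by the maximality of $m$.

ii) Some element of $W$ rotates the plane of the weights $4\xi,-2\xi\pm y_1$ by a third of a turn. Put $x''=(x_2,\dots,x_5)$ and $y''=(y_2,\dots,y_5)$. By $W\times SL_2$-invariance, the form $G\mapsto\tau(e^{\sqrt{12}\,a+y_1}G)$ on $O_4$-invariants of $(x'',y'')$ is unchanged when the pair $(x'',y'')$ is rotated by a third of a turn.

This form therefore kills $Z_\pm=(x''\pm\sqrt{-1}\,y'')^2$, as well as $Z_\pm^2$ and $Z_\pm(x''^2+y''^2)$. Hence it kills
$$x''^2-y''^2\qquad\text{and}\qquad x''^2y''^2+2(x''\cdot y'')^2-(y''^2)^2.$$
Now use $\tau(e^{\sqrt{12}\,a}G)=12^{(k-\deg_xG)/2}\ell(G)$, sum over the five choices of the distinguished index, and simplify with $\ell\circ U=0$. This gives the two formulas. $\Box$

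**5.1.3.** The algebra $S'/J$ is close to $\overline S=\mathbb C[\Lambda\oplus\Lambda]^{W(G_2)}$.

**Lemma 7.**

*i) The lowest weight vectors of odd degree in $S'/J$ are spanned by $\omega=\sum_ix_i^3\prod_{i'\ne i}y_{i'}$ and $\varepsilon\omega$.*

*ii) Restriction maps the even part of $S'/J$ onto $\overline S$, and the kernel is a sum of modules of spin $2$.*

**Proof.** i) The odd part of $S'$ is spanned by the products $\prod_i\varphi(x_i,y_i)$, where $\varphi=\varphi_1+\varphi_3+\cdots$ is an odd polynomial in two variables. A homogeneous linear form on it is thus a polynomial $\Psi(\varphi)$ of degree 5. It kills the ideal generated by the polarizations of $Q$ exactly when $\Psi$ vanishes on every $\varphi$ that has a linear factor.

Over the projective line of linear forms $\lambda$, consider the bundles
$$\mathcal N=\{\lambda\mid\varphi\}\ \subset\ \mathcal N'=\{\lambda\mid\varphi_1,\ \lambda\mid\varphi_3\},$$
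truncated in large degree. The bundle $\mathcal N$ is a sum of copies of $\mathcal O(-1)$, and $\mathcal N'/\mathcal N$ is a sum of bundles $\mathcal O(r)$ with $r\ge5$. The bundle of quintics on $\mathcal N'$ that vanish on $\mathcal N$ is therefore filtered by line bundles of degree at most $-1$, and has no sections.

So $\Psi$ vanishes on $\mathcal N'$. It is then the product of a linear form and of the resultant of $\varphi_1,\varphi_3$, which is irreducible of degree 4. Conversely, every such product vanishes on $\mathcal N$.

This identifies the odd part of $S'$, modulo the polarizations of $Q$, with the odd polynomials in two variables $x,y$. The element $\omega$ corresponds to $y$, and an even power sum $p_{r,r'}$ acts as multiplication by $x^ry^{r'}$. Thus $g$ acts as $-y^4$, and only the degrees $1$ and $3$ survive.

ii) Let $\mathcal P$ be the polynomial ring on the three polarizations $s$ of $\varepsilon$ and the seven polarizations $P$ of $p_6-\frac{20}9\varepsilon^3$. This sextic is harmonic on $\Lambda$. Multisymmetric functions are generated by power sums, so $\mathcal P$ surjects onto the even part of $S'/J$. Call the kernel $I'$.

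By [Bo, Theorem 2.1] (see also [AF, §6]), we have $\overline S=\mathcal P/I$, where $I$ is generated by:

- the component $\rho$ of spin 2 in $s\otimes P$;
- a space $\mathfrak q$ of elements of degree 12, even in $P$, which maps isomorphically modulo $(s)$ onto the spins $4,2,0$ of $\mathrm{Sym}^2P$.

Note that $I'\subset I$, that $I$ is stable under $P\mapsto-P$, and that $I\cap\mathbb C[s]=0$.

Let $c\in\mathbb C^3$ be a binary quadratic form. We view $s$ as a vector in $\mathbb C^3$ and $P$ as a harmonic cubic in $c$, so that $\rho=\partial_sP$. Let $e_r$ be the elementary symmetric functions of the five numbers $c(x_i,y_i)$. Then $e_6=0$, and $e_5\in J$ because $c$ is a product of two linear forms. Newton's formulas turn these two facts into elements of $I'$.

*Degree 12.* Modulo $(s)$, the element $18e_6$ is $P(c)^2$ minus its harmonic part. The squares of harmonic cubics have nonzero components of spins $4,2,0$. Hence $I=I'+(\rho)$.

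*Degree 10.* Write $(\ )_{\rm h}$ for the harmonic part, and put $\varsigma=s\cdot c$. Then
$$e_5=(\varsigma^2P)_{\rm h}-\tfrac43\varsigma(\varsigma P)_{\rm h}-\tfrac13(\varsigma^2)_{\rm h}P+\tfrac23\varsigma^2P=\tfrac{c\cdot c}{63}\big((c\cdot c)\,\partial_s\rho-2\varsigma\rho\big).$$
So the spins $1$ and $3$ of $s\otimes\rho$ lie in $I'$. In other words, the symmetrization of the tensor $s\otimes\rho$ vanishes modulo $I'$. The tensor $s\otimes s\otimes\rho$ then has Young symmetry $(2,2)$ and zero trace, so it vanishes in dimension 3. Thus $s^2\rho$ and $\mathfrak q$ lie in $I'$.

*Degree 14.* A component of $P\rho$ of spin at most 4 has zero projection onto $s\otimes(\text{spin }6)$. It therefore lies in $s\mathfrak q\subset I'$. For the remaining spin 5, consider
$$\sum_ix_i^2y_i^4\prod_{i'\ne i}y_{i'}^2=\sum_{r=0}^4(-1)^re_r(y_1^2,\dots,y_5^2)\,p_{2,12-2r}\ \in J.$$
Evaluate its lift to $\mathcal P$ at the point where $P(y+ux)=3$ and $\varepsilon(y+ux)=\delta u^2$, with $\delta^2=0$. Modulo $\varepsilon^2$ we have $p_8=8\varepsilon\pi$ and $p_{14}=14\varepsilon\pi^2$, so the value is $(\frac2{13}-\frac27)\delta\ne0$. But $s\mathfrak q$ and $s^3\rho$ vanish at this point. Hence spin 5 also lies in $I'$.

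So $I/I'$ is spanned by $\rho$ and by the component of spin 2 in $s\rho$. $\Box$

**5.1.4.** We now determine the possible leading terms.

**Proposition 8.** *For every nonzero homogeneous trace, $j=0$ and $k\le10$. Moreover, $L$ is a linear form on $\mathbb C[\varepsilon,\pi]/(4\varepsilon^4-19\varepsilon\pi)$.*

**Proof.** *First step: reduction to $\overline S$.* If $m$ is odd, Lemma 7 gives $j=3$ and $k\in\{4,6\}$. By Lemma 6 i), $L$ kills $\sum_ix_i^3\partial_{y_i}\sum_\sigma\sigma(y)^{k+1}$. Modulo $J$, this is a nonzero multiple of $\kappa_{k-4}\omega$. So $L=0$, a contradiction.

If $m=4$, then $L$ kills the ideal generated by the polarizations of $p_6$ and $p_8$, which contains $\varepsilon^4$. So $L$ is determined on $\mathbb C[\varepsilon,h,M]$. Modulo the image of $U$, the part of this algebra of bidegree $(j,k)$ is zero for odd $j$, and is spanned by $M^{j/2}\varepsilon^{k/2}$ for even $j$. This leaves $j=0$ or $j=2$. For $j=2$, Lemma 6 ii) and $U(h\varepsilon^3)=M\varepsilon^3+3h^2\varepsilon^2$ give $L=0$. So $j=0$.

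By Lemma 7 ii), $L$ therefore factors through $\overline S$ in every case. We view it as a $W(G_2)$-invariant form on $\mathbb C[\Lambda\oplus\Lambda]$. It is obtained by applying polynomials, as differential operators, to a fixed polynomial of bidegree $(j,k)$. Since $L\circ U=0$, this polynomial has the form $D^j\psi(y)$, where $D=\det(x,y)$ and $\deg\psi=m$. The form $\psi$ is invariant for even $j$ and anti-invariant for odd $j$.

*Second step: bounds on $j$ and $k$.* The relation $\tau(\{f_6(a,x),a^mG\})=0$ shows that $L$ kills the image of $\nabla p_6(x)\cdot\partial_y$, with the gradient taken on $\Lambda$. The adjoint operator sends $D^j\psi$ to
$$j(j-1)\cdots(j-4)\,D^{j-5}\psi\cdot\big(y\cdot\nabla p_6(y^\perp)\big).$$
As $p_6$ is not rotation invariant, we get $j\le4$.

For even $d$, the operator $\Phi_d-\kappa_{d-6}\Phi_6$ has no term of order zero. So $L$ kills the image of its first-order term, which is tangent to $\Lambda$. For $y\in\Lambda$ we have $f_d=6p_d/d!+6\xi^2p_{d-2}/(d-2)!+\cdots$. The vector fields obtained for $d=8$ and $d=12$ are therefore proportional to $\eta$ and $25\varepsilon^2\eta+9\eta'$, where
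$$\eta=(4\varepsilon^3-10\pi)\nabla\varepsilon-3\varepsilon\nabla\pi,\qquad\eta'=\pi(4\varepsilon^2\nabla\varepsilon-3\nabla\pi).$$
Thus
$$L(\eta(y)\cdot\partial G)=L(\eta'(y)\cdot\partial G)=0\quad\text{for all }G.\tag5$$

Write $y_i=\zeta^iw+\zeta^{-i}\bar w$ and $x_i=\zeta^iz+\zeta^{-i}\bar z$ on $\Lambda$, where $\zeta$ is a primitive cube root of unity. We use the same letters for the dual variables. Up to scalars, the $w$-components of the two fields are
$$\eta_w=5w^7-35w^4\bar w^3+14w\bar w^6,\qquad\eta'_w=(w^3+\bar w^3)^2(\bar w^5-5w^3\bar w^2).$$
They are coprime, so they generate every form of degree at least 17. The linear form $u\mapsto L(z^ju(y))$ is represented by $\bar w^j\psi\ne0$. By (5), with $G=z^{j+1}u$, it kills the ideal $(\eta_w,\eta'_w)$. Hence $k\le16$.

*Third step: $j\in\{2,4\}$.* The relation $L(M^{j/2}p_k)=0$ says that $\psi$ vanishes on the line $w=\bar w$. By Lemma 6, using ii) for $j=2$ and i) for $j=4$, we also have
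$$L\big(M^{j/2-1}(\varepsilon M+h^2)p_{k-2}\big)=0.$$
This says that the second normal derivative of $\psi$ vanishes on that line. By invariance, $(w^3-\bar w^3)^4$ divides $\psi$.

Since $k\le16$, we may take $\psi=(w\bar w)^i(w^3-\bar w^3)^4$ with $i\le1$. The coefficient of $w^{5+i}\bar w^{j+i}$ in $\eta_w(\partial_w,\partial_{\bar w})(\bar w^j\psi)$ is then a sum of three positive terms. This contradicts (5).

*Fourth step: $j\in\{1,3\}$.* Put $\Delta=w^6-\bar w^6$. By (5), with $G=D^{j+1}u(y)$, the form $L$ kills $D^j\varepsilon\Delta u$ and $D^j\pi\Delta u$. The anti-invariants form the module $\Delta\,\mathbb C[\varepsilon,\pi]$, so $m=6$ and we may take $\psi=\Delta$.

For $j=1$, the relation (5) with $G=z\bar z$ gives $5\cdot7!=14\cdot6!$, which is false. For $j=3$, Lemma 6 i) gives $L(Mhp_8)=0$. This would make $w=\bar w$ a double zero of $\Delta$, which it is not.

*Fifth step.* So $j=0$. By (5), $L$ kills the ideal generated by
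$$\eta(\varepsilon)=8\varepsilon^4-38\varepsilon\pi,\qquad\eta(\pi)=16\varepsilon^3\pi-60\pi^2,\qquad\eta'(\varepsilon)=8\varepsilon^3\pi-18\pi^2.$$
This ideal contains $\varepsilon^6$, $\varepsilon^3\pi$ and $\pi^2$, hence every invariant of degree at least 12. $\Box$

### 5.2. The levels 8 and 10

**5.2.1.** Suppose that $k=8$ or $10$. By Proposition 8, we may normalize $\tau$ by
$$\ell(\varepsilon^{k/2})=19,\qquad\ell(\varepsilon^{k/2-3}\pi)=4.$$
This determines $\ell$ in $x$-degree 0, by restriction to $\Lambda$.

Let $\theta$ be the vector field with components $\frac65y_i^5-2\varepsilon y_i^3$. It is tangent to $\Lambda$, where
$$\theta=\tfrac15(3\nabla\pi-4\varepsilon^2\nabla\varepsilon),\qquad\theta(\varepsilon)=\tfrac15(18\pi-8\varepsilon^3),\qquad\theta(\pi)=-\tfrac{16}5\varepsilon^2\pi.$$

By (4), $\ell$ kills the images of the operators
$$A=8\Phi_5,\qquad B=2\Phi_6-\tfrac12\partial_1A,\qquad C=\Phi_8-\tfrac\varepsilon{12}\Phi_6+\tfrac12\partial_1^2\Phi_6+\tfrac1{96}\partial_3A.$$
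Up to terms of order at least 4, the expansions of 5.1.1 give
$$\begin{aligned}A&=g+48\partial_Q+96\partial_1\partial_3-144\varepsilon\partial_1^2,\\ B&=Q+\theta\cdot\partial-36\partial_1\partial_Q-36\partial_1^2\partial_3+72\varepsilon\partial_1^3,\\ C&=-\tfrac1{28}\partial_7+\tfrac\varepsilon{20}\partial_5+\tfrac12\partial_3\partial_Q+\partial_1\partial_3^2+\tfrac9{10}\partial_1^2\partial_5-3\varepsilon\partial_1^2\partial_3+\tfrac7{24}g\partial_1^3.\end{aligned}$$
The coefficients of the term of order 4 in $C$ lie in the ideal generated by $Q$ and $\nabla Q$, so they vanish on $\Lambda$.

Put $Q_r=U^rQ/r!$. For a vector field $Z(y)$ and a function $u(y)$, the operator $B$ gives
$$\ell(Q\,x\cdot Z)=-\ell(\theta\cdot Z),\qquad\ell(uQ_1)=\ell(\theta(u)).\tag6$$
These formulas give every value needed in $x$-degree 1. Then $A$ computes $\ell(gG)$ for each $G$ of $x$-degree 2. In particular, $\ell$ kills the multiples of $g^2$ in that degree. In the same way, $\Phi_9$ gives
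$$\ell(g'Mu)=\ell\big(64\varepsilon p_6u-64\varepsilon^2\theta(u)-160\varepsilon\theta(\varepsilon)u\big),\qquad\ell(g'h^2)=\ell\big(128\varepsilon^2p_6+256\varepsilon^2\theta(\varepsilon)\big).\tag7$$

**5.2.2.** We exclude the two levels in turn.

**Lemma 9.** *There is no nonzero trace of level $8$.*

**Proof.** From $A$ and (7),
$$\ell(gM\varepsilon^2)=6720,\quad\ell(gh^2\varepsilon)=-384,\quad\ell(gp_{2,4})=-576,\quad\ell(g\varepsilon p_{2,2})=-192,\quad\ell(g'M)=5760.$$
Lemma 6 ii) gives $\ell(Mp_8)=20160$ and $\ell((\varepsilon M+h^2)p_6)=9360$. The relation $\ell(C(Mh))=0$ reads
$$-\tfrac3{112}\cdot20160+\tfrac1{20}\ell(M\varepsilon p_6)-\tfrac1{60}\cdot9360+48-324=0.$$
So $\ell(M\varepsilon p_6)=19440$ and $\ell(h^2p_6)=-10080$. The value of $\ell(g'M)$ then gives $\ell(M\varepsilon^4)=11136$. Using $\ell\circ U=0$ and $p_4=2\varepsilon^2-g/2$, we deduce:

| $G$ | $\ell(G)$ | $G$ | $\ell(G)$ | $G$ | $\ell(G)$ |
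|---|---|---|---|---|---|
| $p_{2,8}$ | $0$ | $\varepsilon hp_{1,5}$ | $-1560$ | $\varepsilon p_4p_{2,2}$ | $4176$ |
| $\varepsilon p_{2,6}$ | $360$ | $p_4p_{2,4}$ | $1536$ | $\varepsilon p_{1,3}^2$ | $-2160$ |
| $hp_{1,7}$ | $-2520$ | $p_6p_{2,2}$ | $3840$ | $hp_4p_{1,3}$ | $-3888$ |
| $\varepsilon^2p_{2,4}$ | $624$ | $p_{1,3}p_{1,5}$ | $-1920$ | $\varepsilon h^2p_4$ | $-5376$ |

We now evaluate $\ell(CQ_4)$ order by order.

*Order 1.* We have $\partial_rQ_4=\frac16\sum_iy_i^r\,U^3(Q/y_i)$. Move $U^3$ onto the other factors. Modulo the image of $U$, the first-order term becomes $\frac14QN$, where
$$N=5p_{3,3}-2\varepsilon p_{3,1}-2hp_{2,2}-\tfrac12Mp_{1,3}.$$
We have $\partial_1N=15p_{2,4}-10\varepsilon p_{2,2}-5hp_{1,3}-\frac12Mp_4$, and
$$\begin{aligned}\tfrac52\,\theta\cdot\partial N={}&45p_{2,8}-93\varepsilon p_{2,6}+30\varepsilon^2p_{2,4}-2(3p_6-5\varepsilon p_4)p_{2,2}-4h(3p_{1,7}-5\varepsilon p_{1,5})\\&-(3p_{1,5}-5\varepsilon p_{1,3})p_{1,3}-\tfrac12M(3p_8-5\varepsilon p_6).\end{aligned}$$
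So the values of $\ell$ on $\theta\cdot\partial N$, $\partial_1\partial_QN$, $\partial_1^2\partial_3N$ and $\varepsilon\partial_1^3N$ are $6528$, $-336$, $144$ and $-96$. The relation $\ell(BN)=0$ gives $\ell(QN)=-6528$. The contribution is $-1632$.

*Order 2.* The element $2\partial_3\partial_QQ_4$ is the sum of $y_\alpha^4y_\beta^2x_\gamma y_\gamma x_\delta y_\delta$ over distinct indices. In power sums it equals
$$\begin{aligned}&(2\varepsilon p_4-p_6)(h^2-p_{2,2})-4\varepsilon hp_{1,5}-2hp_4p_{1,3}+2p_{1,3}p_{1,5}\\&\qquad+4hp_{1,7}+4\varepsilon p_{2,6}+2p_4p_{2,4}-6p_{2,8}.\end{aligned}$$
Its value is $-576$, so the contribution is $-144$.

*Order 3.* We have
$$\partial_1\partial_3^2Q_4=(4\varepsilon^2+g)Q_1-8\varepsilon hQ+4p_{1,3}Q,\qquad\partial_1^2\partial_{r+1}Q_4=6(p_rQ_1-p_{1,r-1}Q)\quad(r=2,4).$$
By (6), $\ell(\varepsilon^2Q_1)=-32$, $\ell(gQ_1)=0$ and $\ell(\varepsilon hQ)=\ell(p_{1,3}Q)=16$. The contribution is $-192-432+1440=816$.

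The term of order 4 contributes nothing. Thus $\ell(CQ_4)=-960\ne0$, a contradiction. $\Box$

**Lemma 10.** *There is no nonzero trace of level $10$.*

**Proof.** From $A$, $B$ and (7),
$$\ell(gM\varepsilon^3)=8256,\qquad\ell(gh^2\varepsilon^2)=-384,\qquad\ell(gMp_6)=\tfrac{112512}5,$$
$$\ell(MQ^2)=2\ell(\theta\cdot\theta)=\tfrac{256}{25},\qquad\ell(g'M\varepsilon)=6784,\qquad\ell(g'h^2)=2304.$$
Put
$$X=\ell(M\varepsilon^2p_6),\quad X'=\ell(h^2\varepsilon p_6),\quad V=\ell(M\varepsilon p_8),\quad V'=\ell(h^2p_8),\quad Z=\ell(M\varepsilon^5)=-5\ell(h^2\varepsilon^4).$$
The two values involving $g'$ give
$$3V=8X-10Z+20928,\qquad3V'=8X'+2Z-8832.$$
The relations $\ell(C(h^3))=0$ and $\ell(C(\varepsilon Mh))=0$, and the second formula of Lemma 6 ii), give
$$7X'-5V'=12320,\qquad\tfrac1{112}(V'-3V)+\tfrac1{30}(X-X')=308,\qquad V+V'=20160.$$
The unique solution of these five equations is
$$X=32520,\quad X'=-8880,\quad V=35056,\quad V'=-14896,\quad Z=17592.$$

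Newton's formula for the five numbers $y_i^2$ reads, modulo $g^2$,
$$p_{10}=2\varepsilon p_8-\tfrac13\varepsilon^2p_6-\tfrac43\varepsilon^5-\tfrac5{12}gp_6+\tfrac53\varepsilon^3g-\tfrac12\varepsilon g'+5Q^2.$$
It gives $\ell(Mp_{10})=184296/5$. But the first formula of Lemma 6 ii) gives $\ell(Mp_{10})=45360$, a contradiction. $\Box$

**5.2.3.** This completes the count.

**Theorem 11.** *In type $E_6$, the spaces of traces of levels $0,2,4,6$ have dimensions $1,1,1,2$. There are no other levels.*

**Proof.** By Proposition 8, the traces of level $k$ embed in the dual of the part of degree $k$ of $\mathbb C[\varepsilon,\pi]$, and they vanish for $k>10$. Lemmas 9 and 10 exclude $k=8$ and $k=10$. The remaining bounds $1,1,1,2$ add up to $5$, so by (1) they are attained. $\Box$

Theorems 2, 5 and 11 together prove the theorem of 1.3.

**5.2.4. Remark.** Let $\mathcal A$ be any filtered quantization of $S^W$. Then $\dim HH_0(\mathcal A)\le\dim HP_0(S^W)$, and the characters of its simple finite-dimensional modules are linearly independent. So $\mathcal A$ has at most $9$ such modules in type $F_4$, and at most $5$ in type $E_6$.
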